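\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate,indentfirst}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\begin{document}

\title{A short proof of the light tail characterization of the
Hermitian dual polar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Koolen and Qiao proved that a non-bipartite $2$-bounded distance-regular
graph of diameter $D\geq 3$, whose smallest eigenvalue equals
$-\frac{k}{a_1+1}$ and has a light tail, is a Hermitian dual polar graph
$^2A_{2D-1}(r)$. We give a short proof. The light tail forces
$c_2=(a_1+1)^2+1$. This is the case of equality in a Cauchy--Schwarz
inequality for two vertices at distance two, and the resulting linear
relation determines the whole standard sequence. The same relation shows
that, for $D\geq 3$ and $a_1\geq 1$, these graphs are already characterized
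by their smallest eigenvalue and this value of $c_2$.
\end{abstract}

\section{Introduction}

Our terminology is that of \cite{BCN} and is recalled in Section 2. A minimal
idempotent $E$ of a distance-regular graph is a {\em light tail} when
$E\circ E$ is a linear combination, with non-zero coefficients, of the trivial
idempotent $E_0$ and one other minimal idempotent.

A conjecture of Juri\v{s}i\'{c}, Terwilliger and \v{Z}itnik \cite{JTZ10} lists
the distance-regular graphs with $D\geq 3$ and $a_1\neq 0$ that can have a
light tail: antipodal covers of diameter three, tight graphs, halved
$(2D+1)$-cubes and the Hermitian dual polar graphs $^2A_{2D-1}(r)$. Koolen and
Qiao \cite[Theorem 1.1]{KQ} singled out the last family as follows. The purpose
of this note is to simplify the proof of their theorem.

\begin{theorem}\label{main}
Let $\Gamma$ be a $2$-bounded, non-bipartite distance-regular graph of valency
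$k\geq 3$ and diameter $D\geq 3$. Assume that its smallest eigenvalue is
$\theta_D=-\frac{k}{a_1+1}$ and that the minimal idempotent $E_D$ of $\theta_D$
is a light tail. Then $r=a_1+1$ is a prime power and $\Gamma$ is the dual polar
graph $^2A_{2D-1}(r)$.
\end{theorem}

The method also gives a characterization that needs neither a light tail nor
$2$-boundedness.

\begin{theorem}\label{second}
Let $\Gamma$ be a distance-regular graph of valency $k$ and diameter $D\geq 3$,
with $a_1\geq 1$ and smallest eigenvalue $-\frac{k}{a_1+1}$. Then
$c_2\leq (a_1+1)^2+1$, and equality holds precisely when $\Gamma$ is the dual
polar graph $^2A_{2D-1}(a_1+1)$. If $a_1=1$, the same is true for $D=2$.
\end{theorem}

The case $a_1=1$ is Theorem 1.2 of the arXiv version of \cite{KQ}. Theorem
\ref{second} also contains Corollary 4.1 of that version and
\cite[Corollary 3.5(i)]{QK}, both of which have additional hypotheses.

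Put $s=a_1+1$, and let $(u_i)$ be the standard sequence of $\theta_D$. The main
difficulty in Theorem \ref{main} is to show that $u_i=(-1/s)^i$ for all $i$. In
\cite{KQ} this is done by proving inductively that $\Gamma$ is $m$-bounded. The
induction uses two theorems of Hiraki on strongly closed subgraphs, an upper and
a lower bound on $\theta_1$, and structural results from \cite{JTZ10}. Later,
Qiao and Koolen \cite[Section 3]{QK}, extending an idea of Lang, found a shorter
way from $c_2=s^2+1$ to the conclusion when $D\geq 4$. They use Hiraki's
theorems to force equality in a bound on $c_3$. This gives a linear relation for
two vertices at distance three, and hence a recurrence for $(u_i)$. They finish
with the classification of thick regular near polygons.

We use a relation at distance two instead. It follows from $c_2=s^2+1$ alone, so
no estimate of $c_3$ or of $\theta_1$ is needed, Hiraki's theorems are not used,
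and $D=3$ is covered. Apart from basic facts on standard sequences, the proof of
Theorem \ref{main} quotes only the classical recognition of dual polar graphs
from their parameters, with which the proof in \cite{KQ} also ends.

The tools have the following sources. For regular near $2D$-gons, the bound
$c_2\leq s^2+1$ and the relation in case of equality belong to Vanhove's
generalization \cite{V11} of Higman's inequality; see also \cite{DBV13}. The
Gram matrix of an induced $K_{2,c_2}$ is used in \cite[Section 5]{KQ15},
following \cite[Proposition 4.4.6]{BCN}. Turning a linear relation into a
recurrence by moving along a geodesic is the device of \cite{QK} and, earlier and
for $\theta_1$, of Terwilliger and Weng \cite[Section 4]{TW}. Finally, Lemma
\ref{array} streamlines a computation in \cite{KQ}. What we add is the
observation that the Higman-type relation holds before $\Gamma$ is known to be a
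near polygon, and by itself makes $\Gamma$ one.

Section 2 fixes notation and states the recognition theorem. Section 3 contains
two lemmas and the proof of Theorem \ref{main}. Theorem \ref{second} is proved
in Section 4.

\section{Preliminaries and definitions}

Graphs are finite and simple. We write $d(x,y)$ for the distance between $x$ and
$y$, and $\Gamma(x)$ for the set of neighbours of $x$. A connected graph $\Gamma$
of diameter $D$ is {\em distance-regular} if, whenever $d(x,y)=i$, the numbers
$c_i,a_i,b_i$ of neighbours of $x$ at distance $i-1,i,i+1$ from $y$ depend only
on $i$. Then $\Gamma$ is regular of valency $k=c_i+a_i+b_i$, and
$c_0=a_0=b_D=0$, $c_1=1$. Its distinct eigenvalues are
$k=\theta_0>\theta_1>\cdots>\theta_D$, and $\theta_D=-k$ only if $\Gamma$ is
bipartite.

Let $\Gamma$ have $n$ vertices, and let $\theta$ be an eigenvalue of multiplicity
$m$. The {\em minimal idempotent} $E$ of $\theta$ is the orthogonal projection
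onto its eigenspace. For $\theta=k$ it is $E_0=\frac1nJ$, where $J$ is the
all-one matrix. We use the following basic facts \cite[Section 4.1]{BCN}. The
entries of $E$ have the form $E_{xy}=\frac mn u_{d(x,y)}$, where the
{\em standard sequence} $(u_i)_{i=0}^D$ of $\theta$ satisfies $u_0=1$,
$u_1=\theta/k$ and
\begin{equation}\label{rec}
c_iu_{i-1}+a_iu_i+b_iu_{i+1}=\theta u_i\qquad(0\leq i\leq D).
\end{equation}
Here and below, terms with coefficient $c_0$ or $b_D$ are omitted. As $E$ is
positive semidefinite, we can assign to the vertices $x$ unit vectors $\hat x$
in a Euclidean space such that
\[
\langle\hat x,\hat y\rangle=u_{d(x,y)}.
\]
The entrywise product of matrices is denoted by $\circ$.

A subgraph $\Delta$ is {\em strongly closed} if it contains every vertex $z$ for
which $d(x,z)+d(z,y)\leq d(x,y)+1$ for some vertices $x,y$ of $\Delta$. In
particular, it contains the common neighbours of each of its edges. The graph
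$\Gamma$ is {\em $2$-bounded} if any two vertices $x,y$ at distance
$i\in\{1,2\}$ lie in a strongly closed subgraph $\Delta(x,y)$ of diameter $i$.

A distance-regular graph is a {\em regular near $2D$-gon} if it has no induced
$K_{1,1,2}$ and $a_i=a_1c_i$ for $0\leq i\leq D$. Having no induced $K_{1,1,2}$
means that the common neighbours of any two vertices at distance two are
pairwise non-adjacent.

\begin{theorem}[{\cite[Theorem 9.4.4]{BCN}; see also \cite[Section 2]{TW}}]
\label{known}
Let $\Gamma$ be a regular near $2D$-gon with $D\geq 3$, $a_1>0$ and $c_2>1$.
Suppose that $c_i=1+q+\cdots+q^{i-1}$ for $1\leq i\leq D$, that is, $\Gamma$ has
classical parameters $(D,q,0,a_1+1)$. Then $\Gamma$ is a Hamming graph or a dual
polar graph.
\end{theorem}

A Hamming graph has $c_2=2$. A dual polar graph over the field of order $q$ has
$c_2=q+1$ and $a_1+1=q^e$, where $e=\frac12$ exactly for $^2A_{2D-1}(\sqrt q)$
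\cite[Section 9.4]{BCN}. So if $q=(a_1+1)^2$ in Theorem \ref{known}, then $a_1+1$
is a prime power and $\Gamma$ is $^2A_{2D-1}(a_1+1)$. This is the only case we
need.

\section{Characterization of the Hermitian dual polar graphs}

From now on $\Gamma$ is a distance-regular graph with $D\geq 2$,
$s:=a_1+1\geq 2$ and smallest eigenvalue $-k/s$. The symbols $E$, $u_i$ and
$\hat x$ refer to this eigenvalue. Since $b_1=k-s>0$, the case $i=1$ of
(\ref{rec}) gives
\[
u_0=1,\qquad u_1=-1/s,\qquad u_2=1/s^2 .
\]
The first lemma shows that one value of $c_2$ makes this progression continue to
the end.

\begin{lemma}\label{higman}
We have $c_2\leq s^2+1$. If $c_2=s^2+1$, then:
\begin{enumerate}[\rm(i)]
\item $\Gamma$ has no induced $K_{1,1,2}$;
\item $\displaystyle\sum_{z\in\Gamma(x)\cap\Gamma(y)}\hat z=-s(\hat x+\hat y)$
whenever $d(x,y)=2$;
\item $u_i=(-1/s)^i$ for $0\leq i\leq D$.
\end{enumerate}
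\end{lemma}

\begin{proof}
Let $d(x,y)=2$, and put $M=\Gamma(x)\cap\Gamma(y)$, $f=\hat x+\hat y$ and
$g=\sum_{z\in M}\hat z$. Distinct vertices of $M$ are at distance $1$ or $2$, and
$u_1<u_2$. Hence
\[
\|f\|^2=\frac{2(s^2+1)}{s^2},\qquad
\langle f,g\rangle=-\frac{2c_2}{s},\qquad
\|g\|^2\leq\frac{c_2(s^2+c_2-1)}{s^2},
\]
and the last inequality is strict if $M$ contains an edge. The Cauchy--Schwarz
inequality now gives $2s^2c_2\leq(s^2+1)(s^2+c_2-1)$, which is equivalent to
$c_2\leq s^2+1$.

If $c_2=s^2+1$, both inequalities are equalities. So $M$ contains no edge, and
$g=\frac{\langle f,g\rangle}{\|f\|^2}f=-sf$. This proves (i) and (ii).

For $1\leq i\leq D-1$, choose vertices $w,x,y$ on a geodesic with $d(w,x)=i-1$,
$d(x,y)=2$ and $d(w,y)=i+1$. Every common neighbour of $x$ and $y$ is at distance
$i$ from $w$. The inner product of (ii) with $\hat w$ is therefore
\[
(s^2+1)u_i=-s(u_{i-1}+u_{i+1}).
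\]
The sequence $(-1/s)^i$ satisfies this recurrence and starts with $u_0,u_1$,
which proves (iii).
\end{proof}

The second lemma reads off the intersection numbers for as long as the
progression lasts.

\begin{lemma}\label{array}
Let $1\leq h\leq D$, and suppose that $u_j=(-1/s)^j$ for
$0\leq j\leq\min\{h+1,D\}$. Then $a_i=(s-1)c_i$ for $0\leq i\leq h$. If moreover
$E$ is a light tail, then
\begin{equation}\label{ci}
c_i=\frac{s^{2i}-1}{s^2-1}\qquad(0\leq i\leq h).
\end{equation}
\end{lemma}

\begin{proof}
Let $0\leq i\leq h$. Dividing (\ref{rec}) by $u_i$ gives
$-sc_i+a_i-b_i/s=-(c_i+a_i+b_i)/s$. Thus $a_i=(s-1)c_i$ and $b_i=k-sc_i$.

Now let $E\circ E$ be a combination of $E_0$ and the minimal idempotent of an
eigenvalue $\theta'$, with standard sequence $(v_j)$. Comparing entries, we find
constants $\alpha,\beta$ with $u_j^2=\alpha+\beta v_j$ for all $j$. So
(\ref{rec}) for $\theta'$ yields
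\[
c_iu_{i-1}^2+a_iu_i^2+b_iu_{i+1}^2=\alpha k+\beta\theta'v_i=\theta'u_i^2+\delta,
\]
where $\delta=\alpha(k-\theta')$. Divide by $u_i^2=s^{-2i}$ and insert the values
of $a_i$ and $b_i$. With $\kappa=s^2+s-1-1/s>0$, the result is
\[
\kappa c_i+k/s^2=\theta'+\delta s^{2i}.
\]
Subtracting the case $i=0$ leaves $\kappa c_i=\delta(s^{2i}-1)$. Dividing this by
the case $i=1$ gives (\ref{ci}).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
As $\Gamma$ is not bipartite, $\theta_D\neq-k$, and so $s=a_1+1\geq 2$.

We first compute $u_3$. Choose vertices $x,y,z$ with $d(x,y)=2$, $d(y,z)=1$ and
$d(x,z)=3$. The vertex set $L$ of $\Delta(y,z)$ is a clique containing all common
neighbours of $y$ and $z$, so $|L|=s+1$ and
\[
\Bigl\|\sum_{w\in L}\hat w\Bigr\|^2=(s+1)(1+su_1)=0 .
\]
Suppose that some $w\in L\setminus\{y\}$ has $d(x,w)\leq 2$. Then $w$ lies in
$\Delta(x,y)$, and hence so does the common neighbour $z$ of $y$ and $w$. This is
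impossible, because $\Delta(x,y)$ has diameter two. Thus all $s$ vertices of
$L\setminus\{y\}$ are at distance three from $x$. The inner product of $\hat x$
with $\sum_{w\in L}\hat w=0$ gives $u_2+su_3=0$, that is, $u_3=-1/s^3$.

Lemma \ref{array} with $h=2$ now gives $c_2=s^2+1$. By Lemma \ref{higman},
$\Gamma$ has no induced $K_{1,1,2}$ and $u_i=(-1/s)^i$ for all $i$. So Lemma
\ref{array} applies with $h=D$, and shows that $\Gamma$ is a regular near
$2D$-gon with $c_i=(s^{2i}-1)/(s^2-1)$ for all $i$. By Theorem \ref{known} with
$q=s^2$, the number $s$ is a prime power and $\Gamma$ is $^2A_{2D-1}(s)$.
\end{proof}

\noindent{\bf Remark.}
We used $2$-boundedness only to obtain $u_3=-1/s^3$. By the case $i=2$ of
(\ref{rec}), this equation is equivalent to $a_2=a_1c_2$. Hence Theorem
\ref{main} remains true with $a_2=a_1c_2$ in place of $2$-boundedness. We do not
know whether the hypothesis can be dropped altogether.

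\section{Proof of Theorem \ref{second}}

This section is not needed for Theorem \ref{main}. We keep the notation of
Section 3. The inequality is part of Lemma \ref{higman}, and $^2A_{2D-1}(s)$ has
$c_2=s^2+1$. Conversely, assume that $c_2=s^2+1$. By Lemma \ref{higman} and the
first part of Lemma \ref{array}, $\Gamma$ is a regular near $2D$-gon and
$u_i=(-1/s)^i$ for all $i$.

If $D=s=2$, then $\Gamma$ is the collinearity graph of a generalized quadrangle
of order $(2,4)$. This quadrangle is unique \cite[Section 5.3]{PT09}, so $\Gamma$
is $^2A_3(2)$. For $D\geq 3$ it suffices, by Theorem \ref{known}, to establish
(\ref{ci}) for all $i$ without a light tail. For this we use the Gram matrix of a
neighbourhood, as in \cite[Section 4.4]{BCN}.

Fix a vertex $x$, and let $U$ be the span of $\hat x$ and the vectors $\hat z$
with $z\in\Gamma(x)$. If $d(x,y)\geq 2$, apply Lemma \ref{higman}(ii) to $y$ and
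the vertex two steps before $y$ on a geodesic from $x$. This expresses $\hat y$
in terms of vectors of vertices closer to $x$. By induction, $\hat y\in U$ for
every vertex $y$.

For $z\in\Gamma(x)$ put $z^*=\hat z+\hat x/s$. These vectors span the orthogonal
complement $U_0$ of $\hat x$ in $U$, and
$\langle z^*,w^*\rangle=\langle\hat z,\hat w\rangle-1/s^2$. As $\Gamma$ has no
induced $K_{1,1,2}$, the graph induced on $\Gamma(x)$ is a disjoint union of
cliques of size $s$. So the Gram matrix $G$ of the $z^*$ is block diagonal, with
$s\times s$ blocks $\rho(I-J/s)$, where $\rho=1+1/s$. Hence $G^2=\rho G$, which
means that
\begin{equation}\label{frame}
\sum_{z\in\Gamma(x)}\langle\xi,z^*\rangle^2=\rho\,\|\xi\|^2\qquad(\xi\in U_0).
\end{equation}

Let $d(x,y)=i\geq 1$, and take $\xi=\hat y-u_i\hat x\in U_0$. Then
$\|\xi\|^2=1-u_i^2$. Moreover, $\langle\xi,z^*\rangle=u_{d(y,z)}+u_i/s$ equals
$-(s-1)\rho u_i$, $\rho u_i$ or $0$, according as $d(y,z)$ is $i-1$, $i$ or
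$i+1$. So (\ref{frame}) reads
\[
\rho^2u_i^2\bigl((s-1)^2c_i+a_i\bigr)=\rho\,(1-u_i^2).
\]
With $a_i=(s-1)c_i$ and $u_i^2=s^{-2i}$, this becomes $(s^2-1)c_i=s^{2i}-1$, as
required. \qed

\end{document}
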